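\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Universality and rigidity near explosion]{Universality and rigidity near explosion\\ in age-dependent branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bellman--Harris processes whose offspring tail is regularly varying with index $-\alpha\in(-1,0)$ and whose lifetime distribution is regularly varying at zero with index $\beta>0$. These processes explode, and in general their population size is not Markov. We prove that the population and the family tree, viewed from the explosion time, have a scaling limit depending only on $(\alpha,\beta)$. It is described by the equation
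\[
x=c\sum_{0<y<x}\Delta S_y\,\bigl(\theta(x)-\theta(y)\bigr)^\beta,\qquad x>0,
\]
where $S$ is an $\alpha$-stable subordinator.

Our central result is that this equation, which has no initial condition, has exactly one non-anticipating solution up to translation, and that this solution is a function of $S$. This holds for all $\alpha$ and $\beta$, although uniqueness can fail for the corresponding deterministic blow-up equation. Consequently the time left until explosion is asymptotically determined by the offspring numbers alone. We also identify the limiting tree explicitly, prove that sampled genealogies converge, and show that both regular variation assumptions are necessary for an integrable scaling limit with jumps.
\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Explosions in age-dependent branching processes}\label{sec:model}
The Bellman--Harris process is the basic model of a population in which reproduction depends on age. It starts from one ancestor, born at time zero. Each individual lives for a random time with distribution function $G$ and is then replaced by $K$ children, all lifetimes and offspring numbers being independent. Throughout, $K\ge1$, and $G$ is continuous with $G(0)=0$. No density is assumed. The process can also be read as first passage percolation on a Galton--Watson tree, with the death times as passage times.

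Let $T_1<T_2<\cdots$ be the death times, and put $T_0=0$. We call the children born at time $T_m$ \textbf{family $m$}. We write $K_m$ for their number and $\pi(m)$ for the family to which their parent belongs, the ancestor forming family $0$. The $K_m$, $m\geq1$, are independent copies of $K$. If $M_t$ is the number of deaths up to time $t$, then the population size is
\[
N_t=1+\sum_{1\le m\le M_t}(K_m-1),
\]
which we set equal to $1$ for $t<0$. The process \textbf{explodes} if $\tau:=\lim_m T_m$ is finite.

Whether explosion occurs is a classical question \cite{Grey,ADGO,Kom}. Much less is known about how it occurs. For exponential lifetimes and regularly varying offspring, Harris, Johnston and Pardo \cite{HJP} recently showed that the rescaled population near $\tau$ converges to a stationary continuous-state branching process with immigration. They also showed that the genealogy of this limit is a time-changed Beta-coalescent. Their analysis rests on the Markov property of $N$, which reduces the problem to one ordinary differential equation. For other lifetimes the future depends on the whole age profile, and that reduction is lost.

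We work under the following hypothesis, which we later show to be necessary:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\PP(K>x)\text{ is regularly varying at $\infty$ with index }-\alpha,\quad\alpha\in(0,1),\\
G(t)\text{ is regularly varying at $0$ with index }\beta\in(0,\infty).
\end{gathered}
\end{equation}
Exponential lifetimes have $\beta=1$. Gamma and Weibull lifetimes realise every $\beta$.

\subsection{Goal of the present article}
We address four questions.
\begin{enumerate}
\item \textbf{Scaling limit.} Does the population settle into a universal pattern before explosion, or does it remember its early age profile?
\item \textbf{Source of the randomness.} How much of the timing of the explosion is due to the lifetimes, and how much to the offspring numbers?
\item \textbf{Genealogy.} What does the family tree look like near explosion, and do the genealogies of samples converge? The second part was left open in \cite{HJP} even for exponential lifetimes.
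\item \textbf{Necessity.} Which processes have a scaling limit at explosion?
\end{enumerate}

\subsection{Overview of our main results}
When deaths are used as the clock, the total number of births is a random walk and rescales to a stable subordinator $S$. The times of the deaths then solve, asymptotically, a Volterra equation driven by $S$. Zooming in on $\tau$ sends the initial condition to time $-\infty$, so the first question becomes one of uniqueness for an equation started in the infinite past.

The deterministic counterpart of this equation can have several solutions, some of them oscillating forever on a logarithmic scale. Theorem \ref{thm:unique} shows that the random equation has only one. The proof has two ingredients. An exceptionally large family makes the earlier history negligible for a while, and such families occur at infinitely many scales. Moreover, the remaining error is not amplified in the mean, however long one waits. To see this we express the derivative of the solution with respect to its past through ancestral lines. Two lines feel different perturbations only if they have not merged, and this is unlikely enough to compensate exactly for the shrinking time scale.

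Theorem \ref{thm:main} deduces the convergence of the population and of the family tree, and Corollary \ref{cor:rigid} shows that the randomness of the lifetimes is forgotten. Theorem \ref{thm:spine} identifies the limiting tree by computing it in one solvable model. Theorem \ref{thm:converse} is the converse.

\subsection{Overview of this article}
Section \ref{sec:results} states the results and discusses related work. Section \ref{sec:fixed} treats the explosion probability. Uniqueness is proved in Section \ref{sec:unique} and convergence in Section \ref{sec:conv}. Section \ref{sec:spine} concerns the limiting tree, and Section \ref{sec:converse} the converse.

\section{Main results and further discussion}\label{sec:results}

\subsection{Explosion time and explosion scale}
Let $f$ be the generating function of $K$, and put
\[
h(x)=1-f(1-x),\qquad E(t)=\PP(\tau\le t),\qquad H(t)=h(E(t)).
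\]
Thus $H$ is the distribution function of $\sigma:=\tau-T_1$. Under \eqref{H} we use the notation
\begin{equation}\label{eq:const}
\gamma=\frac{\beta}{1-\alpha},\qquad
\frac1c=\beta\int_0^1s^{\beta-1}(1-s)^{\alpha\gamma}\,\dd s,\qquad
k(s)=c\beta s^{\beta-1}.
\end{equation}

\begin{proposition}\label{prop:E}
Under \eqref{H}, $\tau<\infty$ almost surely, $E$ is regularly varying at zero with index $\gamma$, and $G(t)H(t)/E(t)\to c$ as $t\downarrow0$.
\end{proposition}

At a time $\eps$ before explosion there will be of the order of $1/E(\eps)$ living individuals and $1/H(\eps)$ dead ones. Writing $a=E(\eps)$ and $n=1/H(\eps)$, we therefore define, for $x>0$ and $s<0$,
\begin{gather*}
S_\eps(x)=a\sum_{1\le m\le xn}K_m,\qquad
\theta_\eps(x)=\frac{T_{\lfloor xn\rfloor}-\tau}{\eps},\\
D_\eps(s)=\frac{M_{\tau+\eps s}}{n},\qquad
Z_\eps(s)=aN_{\tau+\eps s}.
\end{gather*}
By the stable limit theorem, $S_\eps$ converges in law to the subordinator $S$ with Laplace exponent $\lambda^\alpha$. Its L\'evy measure is
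\[
\nu(\dd u)=\frac{\alpha}{\Gamma(1-\alpha)}u^{-1-\alpha}\,\dd u.
\]
We write $\Delta S_y$ for its jump at $y$.

\subsection{Main results}

\subsubsection{The limiting equation}
By time $T_m$, family $i$ has lost about $K_iG(T_m-T_i)$ members, and these losses add up to $m$. This suggests the equation
\begin{equation}\label{eq:ancient}
x=c\sum_{0<y<x}\Delta S_y\,\bigl(\theta(x)-\theta(y)\bigr)^\beta\qquad\text{for all }x>0.
\end{equation}

\begin{definition}
A \textbf{non-anticipating solution} is a random non-decreasing function $\theta:(0,\infty)\to\mathbb R$ which satisfies \eqref{eq:ancient} almost surely and is such that, for every $x$, the process $S(x+\cdot)-S(x)$ is independent of
\[
\mathcal G_x=\sigma\bigl(S(y),\ \theta(x)-\theta(y):y\le x\bigr).
\]
\end{definition}

A solution may depend on randomness other than $S$. No stationarity or growth condition is imposed.

\begin{thm}[One force, one solution]\label{thm:unique}
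Let $\alpha\in(0,1)$ and $\beta>0$. There is a non-anticipating solution $\theta$ which is a measurable function of $S$ and an increasing homeomorphism from $(0,\infty)$ onto $(-\infty,0)$. Every non-anticipating solution equals $\theta$ up to an additive constant, almost surely. The increments of $\theta$ on $(0,x]$ are functions of the path of $S$ on $[0,x]$.
\end{thm}

Put $D=\theta^{-1}$ and $Z=S\circ D$. Then \eqref{eq:ancient} becomes a fractional version of Lamperti's time-change equation,
\[
D(s)=\int_{-\infty}^sk(s-r)\,S(D(r))\,\dd r,\qquad s<0.
\]
For integer $\beta$ it reads $D^{(\beta)}=c\,\beta!\,S(D)$. If $S(x)$ is replaced by its order of magnitude $x^{1/\alpha}$, this is an Emden--Fowler equation, and it has a solution proportional to $|s|^{-\alpha\gamma}$. For each integer $\beta\ge12$ and suitable $\alpha$, it also has a solution $|s|^{-\alpha\gamma}\phi(\log|s|)$ with $\phi$ positive, periodic and non-constant \cite{Koz,Ast,AV}. The uniqueness in Theorem \ref{thm:unique} is therefore an effect of the noise.

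\subsubsection{The population and the family tree as we approach explosion}
We regard a jump $y$ of $S$ as a family of size $\Delta S_y$ born at time $\theta(y)$. Given $S$, let each jump $x$ independently choose a parent jump $y<x$ with probability
\begin{equation}\label{eq:parent}
p(x,y)=\frac{\Delta S_y\,k(\theta(x)-\theta(y))}{\sum_{z<x}\Delta S_z\,k(\theta(x)-\theta(z))}.
\end{equation}
The denominator is almost surely finite at every jump $x$; see Section \ref{sec:tree}. We call the result the \textbf{limiting tree}.

To compare trees, fix $\eta>0$ and let $x_1<x_2<\cdots$ be the locations of the jumps larger than $\eta$. Set $P_j=i$ if the parent of $x_j$ is $x_i$, and $P_j=0$ if its parent has size at most $\eta$. Define $P_j^\eps$ in the same way from $\pi$ and the indices $m_1<m_2<\cdots$ of the families with $aK_m>\eta$.

If $G$ has a density $g$, we can also condition on the explosion time. Suppose that $0<\EE[g(T-\sigma)]<\infty$. Let $\PP^T$ be obtained by weighting the law of the ancestor's progeny, with time measured from $T_1$, by $g(T-\sigma)/\EE[g(T-\sigma)]$, and then setting $T_1=T-\sigma$. This is a version of $\PP(\,\cdot\mid\tau=T)$.

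\begin{thm}\label{thm:main}
Assume \eqref{H}. For every $\eta>0$, as $\eps\downarrow0$,
\[
\bigl(S_\eps,\theta_\eps,D_\eps,Z_\eps,(P^\eps_j)_{j\ge1}\bigr)\Longrightarrow\bigl(S,\theta,D,Z,(P_j)_{j\ge1}\bigr).
\]
The topology is Skorokhod's $J_1$ for $S_\eps$ and $Z_\eps$, locally uniform for $\theta_\eps$ and $D_\eps$, and the product topology for the parents. The same limit holds under every probability measure absolutely continuous with respect to $\PP$, and under every $\PP^T$.
\end{thm}

In particular $Z$ is self-similar: $\lambda^\gamma Z(\lambda\,\cdot)$ has the law of $Z$. The range of $Z$ determines $\alpha$ and the index $\gamma$ then determines $\beta$, so distinct pairs $(\alpha,\beta)$ give distinct universality classes.

\begin{corollary}[Rigidity]\label{cor:rigid}
Assume \eqref{H}. Couple two copies of the process in any way such that $K_m=K_m'$ for all $m$. Then
\[
\frac{\tau-T_m}{\tau'-T'_m}\longrightarrow1\qquad\text{in probability as }m\to\infty.
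\]
\end{corollary}

For exponential lifetimes this is a law of large numbers, since the holding times are conditionally independent given $(K_m)$. In general it is not, because an early fluctuation changes the age profile and thereby all later rates.

\subsection{The spine and the genealogy near explosion}
The limiting tree has a second description, which makes no reference to \eqref{eq:ancient}. Let $B$ have the Beta$(\alpha\gamma,\beta)$ distribution and put $\mu=\EE[-\log B]$.

\begin{thm}\label{thm:spine}
The limiting tree, with its birth times and sizes, has the law of the tree $\mathbb T$ constructed as follows.
\begin{enumerate}
\item A doubly infinite line of families, the spine, is born at times $-\rho_j$, $j\in\mathbb Z$. The points $-\log\rho_j$ form a stationary renewal process with steps distributed as $-\log B$.
\item The $j$th spine family has size $\rho_j^{-\gamma}\Gamma_j$, where the $\Gamma_j$ are independent Gamma$(1-\alpha,1)$ variables, independent of $(\rho_j)$.
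\item Every family, with birth time $-r$ and size $u$ say, independently begets further families. Their birth times $-r'$ and sizes $u'$ form a Poisson process with intensity
\[
u\,k(r-r')\,e^{-u'r'^{\gamma}}\,\dd r'\,\nu(\dd u'),\qquad 0<r'<r.
\]
\end{enumerate}
Moreover, $\EE[Z(-s)]=s^{-\gamma}/(\gamma\mu)$ for $s>0$.
\end{thm}

\begin{corollary}\label{cor:sample}
Assume \eqref{H}, fix $s<0$, and sample finitely many individuals uniformly from those alive at time $\tau+\eps s$. For each pair, record $(t-\tau)/\eps$, where $t$ is the death time of their most recent common ancestor. This array converges in law, under all the measures in Theorem \ref{thm:main}. The limit is obtained by sampling families of $\mathbb T$ born before $s$, independently and in proportion to size, and recording the birth time of the family in which each pair of ancestral lines meets.
\end{corollary}

Let us compare with \cite{HJP}. When $\beta=1$ the equation can be solved:
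\[
\theta(x)=-(1-\alpha)\int_x^\infty\frac{\dd y}{S(y)}.
\]
The spine is Poisson with rate $\alpha/(1-\alpha)$ in logarithmic time, and $e^{-\gamma t}Z(-e^{-t})$ is the stationary process of \cite{HJP}. Furthermore $p(x,y)=\Delta S_y/S(x-)$, so a line looking for its parent stops at the jump $y$ with probability $\Delta S_y/S(y)$. This is the rule defining the time-changed Beta$(2-\alpha,\alpha)$-coalescent in \cite[Section 2.3]{HJP}. Corollary \ref{cor:sample} thus shows that the discrete genealogies converge to that coalescent.

\subsection{Necessity of regular variation}

\begin{thm}\label{thm:converse}
Consider any process as in Section \ref{sec:model} with $\tau<\infty$ almost surely. The following are equivalent.
\begin{enumerate}
\item[(i)] Hypothesis \eqref{H} holds for some $\alpha$ and $\beta$.
\item[(ii)] For some measurable $a(\eps)>0$, the process $(a(\eps)N_{\tau+\eps s})_{s<0}$ converges in law, in the $J_1$ topology, to a process which is positive and integrable at each time and has a jump with positive probability.
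\end{enumerate}
In that case $a(\eps)/E(\eps)$ has a positive finite limit.
\end{thm}

We make no claim about other kinds of limit, or about the boundary cases $\alpha\in\{0,1\}$ and $\beta\in\{0,\infty\}$.

\subsection{Related work}
The closest work is \cite{HJP}, from which we take the normalisation by $E(\eps)$ and the decomposition along a spine. Also in the Markov setting, Sagitov \cite{Sag} found the law of the time to explosion from a large population. Li and Zhou \cite{LZ} and Li, Foucart and Zhou \cite{LFZ} obtained one-dimensional limit laws near explosion for nonlinear continuous-state branching processes, by treating them as time-changed L\'evy processes. Equation \eqref{eq:ancient} is an age-dependent form of such a time change.

For general lifetimes, the work we know of concerns criteria for explosion \cite{Grey,ADGO,Kom,AKMS} and the infinite path or star present at the explosion time \cite{DO,IL}. Komj\'athy \cite{Kom} lists the behaviour of $E$ near zero among her open problems. Proposition \ref{prop:E} settles this under \eqref{H}, by a standard comparison argument.

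Volterra equations in which the unknown is the clock of the noise arise in the study of Hawkes processes and rough volatility \cite{AJ,AAS,Zit}, where they are started at a finite time. That initial value problem is the easy part here (Lemma \ref{lem:trunc}). Our key estimate uses the cluster representation of Hawkes and Oakes \cite{HO}. The phrase ``one force, one solution'', and the plan of waiting for the noise to erase the past, come from the theory of the randomly forced Burgers equation \cite{EKMS}.

\section{Fixed-time properties of the underlying process}\label{sec:fixed}

We use standard facts on regular variation from \cite{BGT}. In particular, the first line of \eqref{H} is equivalent to regular variation of $h$ at zero with index $\alpha$, and then $h(x)\sim\Gamma(1-\alpha)\PP(K>1/x)$.

\subsection{The explosion probability}
For $\phi$ with values in $[0,1]$, put
\[
\mathcal T\phi(t)=\int_0^th(\phi(t-s))\,G(\dd s).
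\]
The probability that some member of generation $j$ is born by time $t$ is $\mathcal T^j1(t)$. Since each generation is finite, these probabilities decrease to $E(t)$. Hence
\begin{equation}\label{eq:conv}
E(t)=\int_0^tH(t-s)\,G(\dd s),
\end{equation}
so $E$ is continuous. Moreover, if $\phi\le\mathcal T\phi$ on $[0,t_0]$, then $\phi\le E$ there.

\begin{proof}[Proof of Proposition \ref{prop:E}]
The function $x/h(x)$ is continuous, strictly increasing, and regularly varying at zero with index $1-\alpha$. Define $\bar E$ by $\bar E/h(\bar E)=G/c$. Then $\bar E$ is monotone and regularly varying with index $\gamma$. For $\lambda>0$ the function $h(\lambda\bar E)$ has index $\alpha\gamma$, so by \eqref{eq:const},
\[
\mathcal T(\lambda\bar E)(t)\sim c^{-1}G(t)\,h(\lambda\bar E(t))\sim\lambda^\alpha\bar E(t),\qquad t\downarrow0.
\]
If $\lambda<1$, this gives $\lambda\bar E\le\mathcal T(\lambda\bar E)$ near zero. Hence $\liminf E/\bar E\ge1$.

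Conversely, \eqref{eq:conv} gives $E/h(E)\le G$, so $\lambda_0:=\limsup E/\bar E$ is finite. For $\lambda>\lambda_0$ we have $E=\mathcal TE\le\mathcal T(\lambda\bar E)$ near zero, and so $\lambda_0\le\lambda^\alpha$. Thus $\lambda_0\le1$ and $E\sim\bar E$.

Finally, $\PP(\tau=\infty)$ is a fixed point of $f$ in $[0,1)$, and is therefore zero.
\end{proof}

\subsection{The time left after a given number of deaths}

\begin{lemma}\label{lem:tight}
There is a function $\omega$ with $\omega(z)\to0$ as $z\to\infty$ such that
\[
\limsup_{\eps\downarrow0}\PP(\theta_\eps(x)<-s)\le\omega(xs^{\alpha\gamma}),\qquad x,s>0.
\]
\end{lemma}

\begin{proof}
Fix $A>0$ and let $i$ be the first index with $K_i\ge A/E(\eps s)$. Then
\[
\PP(i>xn)\to\exp\{-xs^{\alpha\gamma}A^{-\alpha}/\Gamma(1-\alpha)\}.
\]
The members of family $i$ found independent trees, so $\PP(\tau-T_i>\eps s)\le e^{-A}$. Outside these two events, $\theta_\eps(x)\ge-s$. Now optimise over $A$.
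\end{proof}

\section{Proof of Theorem \ref{thm:unique}: One force, one solution}\label{sec:unique}

This section proves uniqueness. Existence, and the fact that the range of $\theta$ can be taken to be $(-\infty,0)$, are obtained in Section \ref{sec:pop}.

\subsection{The equation with an input}
An \textbf{input} is a continuous function $F$ on $[0,\infty)$ with $F(0)=0$ and $F(\infty)=\infty$, having a continuous positive derivative on $(0,\infty)$. We consider non-decreasing, non-negative solutions of
\begin{equation}\label{eq:forward}
x=F(\theta(x))+c\sum_{0<y<x}\Delta S_y\,\bigl(\theta(x)-\theta(y)\bigr)^\beta,\qquad x\ge0.
\end{equation}
Both \eqref{eq:ancient} and \eqref{eq:forward} have the form $x=\Xi(\theta(x))$, where
\[
\Xi(s)=F(s)+c\sum_y\Delta S_y(s-\theta(y))_+^\beta
\]
and $F$ is omitted in the first case. The function $\Xi$ is strictly increasing on the convex hull of the range of $\theta$. So every solution of either equation is strictly increasing and continuous.

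If only the jumps larger than $\eta$ are kept, then \eqref{eq:forward} has a unique solution $\theta^\eta$, constructed by induction over the jumps. The same induction shows that $\theta^\eta$ decreases as $\eta\downarrow0$, and that $\theta^\eta\ge\theta$ for every solution $\theta$ of \eqref{eq:forward}.

\begin{lemma}\label{lem:trunc}
Suppose that $\theta$ solves \eqref{eq:forward} and is adapted to a filtration in which $S$ is a subordinator and $F$ is known at time zero. Then $\theta^\eta\downarrow\theta$ almost surely.
\end{lemma}

\begin{proof}
We may condition on $F$. Let $D^\eta\le D$ be the inverses of $\theta^\eta$ and $\theta$, set equal to $\infty$ beyond the ranges of these functions. While $D(s)$ is finite,
\[
D(s)=F(s)+\int_0^sk(s-r)S(D(r))\,\dd r,
\]
and $D^\eta$ satisfies the same equation with the jumps of size at most $\eta$ removed.

Fix $b>\eta$, and let $\zeta$ be the minimum of $b$ and the location of the first jump larger than $b$. Let $S_b$ and $S_b^\eta$ be the sums of the jumps with sizes in $(0,b]$ and $(\eta,b]$ respectively. We claim that
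\[
D(s)\wedge\zeta-D^\eta(s)\wedge\zeta\le\int_0^sk(s-r)\bigl[S_b(D(r)\wedge\zeta)-S_b^\eta(D^\eta(r)\wedge\zeta)\bigr]\,\dd r.
\]
If $D^\eta(s)\ge\zeta$, the left side vanishes. Otherwise, use the equation for $D$ at time $s\wedge\theta(\zeta)$, together with the fact that the convolution of $k$ with a non-negative non-decreasing function is non-decreasing.

Let $v(s)$ be the expectation of the left side, and put $\ell_b=\int_0^bu\,\nu(\dd u)$. The variables $D(r)\wedge\zeta$ and $D^\eta(r)\wedge\zeta$ are bounded stopping times, so optional stopping gives
\[
v(s)\le\ell_b\int_0^sk(s-r)v(r)\,\dd r+\ell_\eta\,b\,cs^\beta.
\]
Choose $q$ with $\ell_b\int_0^\infty e^{-qs}k(s)\,\dd s\le1/2$. Since $v$ is bounded, we find that $\sup_se^{-qs}v(s)=O(\ell_\eta)$, which tends to zero with $\eta$. Letting $b\to\infty$ and using monotonicity, we get $D^\eta(s)\uparrow D(s)$ almost surely for all rational $s$. The lemma follows.
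\end{proof}

\subsection{Errors are not amplified}
Let $X_1<X_2$ be the first two points of a rate-one Poisson process on $(0,\infty)$, independent of everything else. The point of the next lemma is that its constant is uniform in $U$. When $U$ is small, $X_1$ and $X_2$ lie very many scales beyond the input.

\begin{lemma}\label{lem:key}
Let $U\in(0,1]$ and $F_0(s)=cUs^\beta$. Let $F_1=F_0+\Phi$ be an input with
\begin{equation}\label{eq:Phi}
0\le\Phi(s)\le\delta\,(U^\alpha+cUs^\beta).
\end{equation}
Let $\theta^\eta_0$ and $\theta^\eta_1$ be the corresponding truncated solutions, driven by the same $S$, and put $Y_i=\theta_i^\eta(X_2)-\theta^\eta_i(X_1)$. Then, for all $\eta,b>0$,
\[
\EE\,|Y_1\wedge b-Y_0\wedge b|\le8\delta b.
\]
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$, define $Y_\lambda$ using the input $F_0+\lambda\Phi$. Only finitely many jumps are involved, so $Y_\lambda$ is continuously differentiable in $\lambda$ by the implicit function theorem. It suffices to prove that
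\begin{equation}\label{eq:goal}
\EE\bigl[\,|\partial_\lambda Y_\lambda|\,;\,Y_\lambda\le b\,\bigr]\le8\delta b.
\end{equation}
Fix $\lambda$, write $F=F_0+\lambda\Phi$, and write $\theta$ for the truncated solution.

\emph{Step 1: The derivative.} Treat the points of the rate-one process as jumps of size zero, and call them \emph{markers}. Together with the jumps larger than $\eta$, they form a Poisson process of \emph{points} with intensity $\dd x\,\bar\nu(\dd u)$, where $\bar\nu=\delta_0+\nu|_{(\eta,\infty)}$. We say that the point $x$ is born at time $\theta(x)$.

Given the points, let each point $x$ independently choose a parent. It chooses an external \emph{source} with weight $F'(\theta(x))$, and an earlier point $y$ with weight $\Delta S_y\,k(\theta(x)-\theta(y))$. The \emph{founder} of $x$ is the point on its ancestral line whose parent is the source.

Differentiating the truncated equation in $\lambda$ gives
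\[
0=\Phi(\theta(x))+F'(\theta(x))\dot\theta(x)+\sum_{y<x}\Delta S_y\,k(\theta(x)-\theta(y))\bigl(\dot\theta(x)-\dot\theta(y)\bigr).
\]
Put $w=\Phi/F'$. Then $\dot\theta(x)$ is the average of $-w(\theta(x))$ and the $\dot\theta(y)$, with exactly the weights used to choose the parent. By induction, $-\dot\theta(x)$ is the conditional expectation, given the points, of $w$ evaluated at the birth time of the founder of $x$.

Let $s_1,s_2$ be the birth times of the founders of $X_1,X_2$. Their contributions cancel when the founders coincide. So the left side of \eqref{eq:goal} is at most
\begin{equation}\label{eq:founders}
\EE\bigl[w(s_1)+w(s_2)\,;\ \text{the founders differ},\ \theta(X_2)-\theta(X_1)\le b\bigr].
\end{equation}

\emph{Step 2: Clusters.} Given the first few points, the next one is born at a rate equal to the mass of $\bar\nu$ times the total weight. Its size is an independent sample from the normalised $\bar\nu$, and its parent is chosen in proportion to the weights. These are the dynamics of the following branching process, listed in order of birth. Founders arrive with intensity $F'(s)\,\dd s\,\bar\nu(\dd u)$. A point of size $u$ born at time $s$ independently has children with intensity $u\,k(s'-s)\,\dd s'\,\bar\nu(\dd u')$, $s'>s$. Points of this branching process that are never listed are born after all the listed ones, so they play no role in \eqref{eq:founders}.

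For a point of this branching process, let $V$ be the time from its birth until the first birth of a marker among itself and its descendants. Put
\begin{gather*}
Q(t)=\int\PP(V\le t\mid\text{size }u)\,\bar\nu(\dd u),\qquad
\Lambda_0(t)=\int_{[0,t]}c(t-r)^\beta\,Q(\dd r),\\
\Lambda(t)=\int_{[0,t]}F(t-r)\,Q(\dd r),\qquad
\varpi(t)=\int_{[0,t]}\Phi(t-r)\,Q(\dd r).
\end{gather*}
The times $s+V$ attached to the founders form a Poisson process with continuous mean function $\Lambda\ge U\Lambda_0$. If each is weighted by $w(s)$, their intensity becomes $\varpi(t)\,\dd t$.

Decomposing over the children of a point gives
\[
Q(t)=1+\int_\eta^\infty\bigl(1-e^{-u\Lambda_0(t)}\bigr)\nu(\dd u)\le1+\Lambda_0(t)^\alpha.
\]
By \eqref{eq:Phi}, and since $U\le1$,
\begin{equation}\label{eq:varpi}
\varpi\le\delta\,(U^\alpha Q+U\Lambda_0)\le\delta\,(1+\Lambda^\alpha+\Lambda)\le2\delta\,(1+\Lambda).
\end{equation}

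\emph{Step 3: The estimate.} If the founders of $X_1$ and $X_2$ differ, then $\theta(X_1)$ and $\theta(X_2)$ are the two smallest of the times $s+V$. By the Mecke formula \cite[Theorem 4.4]{LP}, \eqref{eq:founders} is at most
\[
\iint_{t<t'\le t+b}e^{-\Lambda(t')}\bigl[\varpi(t)\,\dd t\,\Lambda(\dd t')+\Lambda(\dd t)\,\varpi(t')\,\dd t'\bigr].
\]
Apply \eqref{eq:varpi}. In the first term use $\Lambda(t)\le\Lambda(t')$, and in the second use that $(1+z)e^{-z}$ is decreasing. Each term is then at most
\[
2\delta b\int_0^\infty(1+z)e^{-z}\,\dd z=4\delta b.
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Forgetting the past}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:unique}]
Fix $\delta\in(0,1)$. Call a jump $y$ \emph{dominant} if
\[
\Delta S_y\ge(2^\beta/\delta)^{1/\alpha}\bigl(S(y-)+y^{1/\alpha}\bigr).
\]
By scaling, the probability that $(z,2z]$ contains a dominant jump is a positive constant. By Blumenthal's zero--one law, dominant jumps therefore accumulate at zero almost surely. Let $\xi=\xi_z$ be the first dominant jump after $z$, and put $U=\Delta S_\xi$. Then $\xi$ is a stopping time, and $\xi\to0$ and $U\to0$ almost surely as $z\downarrow0$.

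Let $\theta$ be any non-anticipating solution, and work in the usual augmentation of $(\mathcal G_x)$. Put $a_y=\theta(\xi)-\theta(y)$. Subtract \eqref{eq:ancient} at $\xi$ from \eqref{eq:ancient} at $\xi+x$. This shows that $\theta(\xi+\cdot)-\theta(\xi)$ solves \eqref{eq:forward}, driven by $S(\xi+\cdot)-S(\xi)$, with the $\mathcal G_\xi$-measurable input $cUs^\beta+\Phi(s)$, where
\[
\Phi(s)=c\sum_{y<\xi}\Delta S_y\bigl[(s+a_y)^\beta-a_y^\beta\bigr].
\]
Now $(s+a_y)^\beta\le2^\beta(s^\beta+a_y^\beta)$, and $c\sum_{y<\xi}\Delta S_y\,a_y^\beta=\xi$ by \eqref{eq:ancient}. Since $\xi$ is dominant,
\[
\Phi(s)\le2^\beta\bigl(\xi+cS(\xi-)s^\beta\bigr)\le\delta\,(U^\alpha+cUs^\beta).
\]
This bound holds whatever the solution did before $\xi$. Dominated convergence also shows that $cUs^\beta+\Phi(s)$ has the regularity required of an input.

Let $\tilde\theta$ be the decreasing limit of the truncated solutions with input $cUs^\beta$, driven by $S(\xi+\cdot)-S(\xi)$. Put $\Psi_{\delta,z}=\tilde\theta(X_2)-\tilde\theta(X_1)$, and set $\Psi_{\delta,z}=0$ if $\xi=\infty$. This is a function of $(S,X_1,X_2)$ which does not involve $\theta$. Apply Lemma \ref{lem:key} conditionally on $\mathcal G_\xi$, and let $\eta\downarrow0$ using Lemma \ref{lem:trunc}. We obtain
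\[
\EE\Bigl[\bigl|(\theta(\xi+X_2)-\theta(\xi+X_1))\wedge b-\Psi_{\delta,z}\wedge b\bigr|\,;\ \xi<\infty,\ U\le1\Bigr]\le8\delta b.
\]
As $\theta$ is continuous, it follows that
\[
\limsup_{z\downarrow0}\EE\,\bigl|(\theta(X_2)-\theta(X_1))\wedge b-\Psi_{\delta,z}\wedge b\bigr|\le8\delta b.
\]
Since $\delta$ and $b$ are arbitrary, $\theta(X_2)-\theta(X_1)$ is almost surely a function of $(S,X_1,X_2)$. The function is the same for all non-anticipating solutions, because the approximations $\Psi_{\delta,z}$ are.

The pair $(X_1,X_2)$ has a positive density on $\{0<x_1<x_2\}$. By Fubini's theorem and continuity, all increments of $\theta$ are therefore given by one measurable function of $S$. Finally, the increments on $(0,x]$, jointly with $S|_{[0,x]}$, are independent of $S(x+\cdot)-S(x)$. Hence they are functions of $S|_{[0,x]}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The process as we approach explosion}\label{sec:conv}

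Throughout this section \eqref{H} holds, and $o_\PP(1)$ refers to $\eps\downarrow0$. We omit integer parts from indices.

\subsection{The accumulated hazard}
Let $R=-\log(1-G)$. An individual with birth time $t_0$ and lifetime $L$ has accumulated the hazard $R((t-t_0)_+\wedge L)$ by time $t$. Let $C_i(t)$ be the total for family $i$, and put $C=\sum_iC_i$. Given the history up to $T_m$, the next death occurs when $C$ has increased by a standard exponential amount. Hence
\begin{equation}\label{eq:lln}
C(T_m)/m\to1\qquad\text{almost surely.}
\end{equation}
By Proposition \ref{prop:E}, $R(\eps r)/(an)\to cr^\beta$ locally uniformly in $r\ge0$.

We first treat the recent families. For $0<z<x\le x'$,
\begin{equation}\label{eq:recent}
\frac1n\sum_{zn<i\le xn}C_i(T_{x'n})=c\sum_{z<y\le x}\Delta S_\eps(y)\bigl(\theta_\eps(x')-\theta_\eps(y)\bigr)^\beta+o_\PP(1).
\end{equation}
Indeed, each living member of family $i$ contributes $R(T_{x'n}-T_i)$, and each dead member contributes less. At most $x'n$ individuals are dead, so counting them as alive changes the left side by at most $x'R(\eps|\theta_\eps(z)|)$. This is $o_\PP(1)$ by Lemma \ref{lem:tight}. Since $S_\eps(x)$ and $\theta_\eps(z)$ are tight, \eqref{eq:recent} follows from the asymptotics of $R$.

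Next we treat the old families. Choose $r_0>0$ and $A<\infty$ such that
\[
R(r+r')\le A\,(R(r)+R(r'))\qquad\text{for }r,r'\le r_0.
\]
Only finitely many individuals are born before $\tau-r_0$, and their total hazard is finite. Any other member of a family $i\le zn$ accumulates, by time $\tau$, a hazard of at most
\[
R\bigl(((T_{zn}-T_i)\wedge L)+\tau-T_{zn}\bigr)\le A\bigl(R((T_{zn}-T_i)\wedge L)+R(\tau-T_{zn})\bigr).
\]
Summing and using \eqref{eq:lln} gives
\begin{equation}\label{eq:old}
\frac1n\sum_{i\le zn}C_i(\tau)\le A\bigl(z+cS_\eps(z)|\theta_\eps(z)|^\beta\bigr)+o_\PP(1).
\end{equation}

\subsection{The population}\label{sec:pop}
By Lemma \ref{lem:tight} and Helly's theorem, the pair $(S_\eps,\theta_\eps)$ is tight when monotone functions carry the topology of convergence at continuity points. Let $(S,\theta)$ be a subsequential limit.

We first check that $\theta$ is continuous. Take $z<x<x'$ in a countable dense set of almost sure continuity points. The increment of $C$ between $T_{xn}$ and $T_{x'n}$ is at least that of the families with index in $(zn,xn]$. So \eqref{eq:lln} and \eqref{eq:recent} give
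\[
x'-x\ge c\,(S(x)-S(z))\min_{0\le r\le|\theta(z)|}\bigl[(r+\theta(x')-\theta(x))^\beta-r^\beta\bigr].
\]
This excludes jumps of $\theta$. The convergence of $\theta_\eps$ is therefore locally uniform.

We can now pass to the limit in \eqref{eq:lln}--\eqref{eq:old}, obtaining
\[
0\le x-c\sum_{z<y\le x}\Delta S_y(\theta(x)-\theta(y))^\beta\le A\bigl(z+cS(z)|\theta(z)|^\beta\bigr).
\]
The variables $z^{-1/\alpha}S(z)$ and $z^{1/(\alpha\gamma)}\theta(z)$ are tight in $z$, the latter by Lemma \ref{lem:tight}. As $1/\alpha-\beta/(\alpha\gamma)=1$, the right side tends to zero in probability as $z\downarrow0$. Thus \eqref{eq:ancient} holds for rational $x$, and then for all $x$ by monotonicity.

The offspring numbers with index greater than $xn$ are independent of the history up to $T_{xn}$. That history determines $S_\eps(y)$ and $\theta_\eps(x)-\theta_\eps(y)$ for $y\le x$. Independence passes to the limit, so $\theta$ is a non-anticipating solution.

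Lemma \ref{lem:tight} gives $\theta(\infty)=0$. Also $\theta(0+)=-\infty$, because \eqref{eq:ancient} implies $x\le cS(x)|\theta(0+)|^\beta$, while $S(x)/x\to0$ in probability as $x\downarrow0$. Every pair $(\alpha,\beta)$ arises from some process satisfying \eqref{H}, so this completes the proof of Theorem \ref{thm:unique}.

By that theorem the limit does not depend on the subsequence, so $(S_\eps,\theta_\eps)\Rightarrow(S,\theta)$. Inversion gives the joint convergence of $D_\eps$ to $D$. Finally,
\[
Z_\eps=S_\eps\circ D_\eps-an\,D_\eps+a,
\]
and $an\to0$. Composition is $J_1$-continuous when the inner limit is continuous and strictly increasing \cite[Theorem 13.2.2]{Whitt}. Hence $Z_\eps$ converges jointly to $Z$.

\subsection{The family tree}\label{sec:tree}
Put $I(s)=\sum_{\theta(y)<s}\Delta S_y\,k(s-\theta(y))$. By \eqref{eq:ancient}, $D(s)=\int_{-\infty}^sI(r)\,\dd r$. So $I(\theta(x))$ is finite for Lebesgue-almost every $x$. This process is predictable by Theorem \ref{thm:unique}, and it is therefore finite at every jump of $S$. Thus \eqref{eq:parent} is well defined. The substitution $x=D(s)$ also gives
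\begin{equation}\label{eq:share}
c\,\Delta S_y\,(\theta(x)-\theta(y))^\beta=\int_y^xp(x',y)\,\dd x',\qquad x>y.
\end{equation}

Consider the family $m_i$. Given the history up to its birth, the number of its members who die within a time $\eps r$ is binomial with parameters $K_{m_i}$ and $G(\eps r)$. After division by $n$ it equals $c\,aK_{m_i}r^\beta+o_\PP(1)$, and by monotonicity this holds locally uniformly in $r$. Together with \eqref{eq:share}, this gives
\begin{equation}\label{eq:empirical}
\frac1n\sum_m\one\{\pi(m)=m_i\}\,\delta_{m/n}\Longrightarrow\one\{x>x_i\}\,p(x,x_i)\,\dd x
\end{equation}
vaguely. The convergence is joint with any variables that converge jointly with $(S_\eps,\theta_\eps)$.

We prove by induction on $j$ that $(S_\eps,\theta_\eps,P_1^\eps,\dots,P_j^\eps)$ has the stated limit. For $j=1$ there is nothing to prove, as $P_1^\eps=P_1=0$.

Let $j\geq2$. The size of the $j$th large jump and the later increments are independent of its location, the earlier path and the first $j$ parents. This is true both for $S_\eps$ and in the limiting tree. Also, $\theta$ is a function of $S$. It therefore suffices to identify the joint limit of the location, the earlier path and the parents. We use the test functions $W\psi(x_j)\one\{P_j=i\}$, where $1\le i<j$, $W$ is a function of the first $j-1$ parents, and
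\[
\psi(x)=\exp\Bigl\{-\lambda x-\int_0^x\phi(y)S(y)\,\dd y\Bigr\}.
\]
Here $\lambda\ge0$, and $\phi\ge0$ is continuous with compact support. The case $i=0$ follows by subtraction.

Write $W_\eps$ and $\psi_\eps$ for the discrete versions. Since $K_m$ is independent of the earlier history and of $\pi(m)$,
\begin{multline*}
\EE\bigl[W_\eps\,\psi_\eps(m_j/n)\,\one\{P^\eps_j=i\}\bigr]\\
=\PP(aK>\eta)\ \EE\Bigl[W_\eps\sum_{m_{j-1}<m\le m_j}\psi_\eps(m/n)\,\one\{\pi(m)=m_i\}\Bigr].
\end{multline*}
We have $n\PP(aK>\eta)\to\nu((\eta,\infty))$. The sum divided by $n$ is at most $(m_j-m_{j-1})/n$, which is uniformly integrable. By \eqref{eq:empirical} and the induction hypothesis, the expression converges to
\[
\nu((\eta,\infty))\ \EE\Bigl[W\int_{x_{j-1}}^{x_j}\psi(x)\,p(x,x_i)\,\dd x\Bigr]=\EE\bigl[W\psi(x_j)\,p(x_j,x_i)\bigr].
\]
The equality is the compensation formula. This completes the induction.

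\subsection{Changes of measure}
Let $\mathcal A$ be an event of positive probability determined by the history up to $T_m$, for a fixed $m$. The arguments above also apply under $\PP(\,\cdot\mid\mathcal A)$. Indeed, tightness and estimates in probability are inherited, the later offspring numbers remain independent with the same law, and the first $m$ families vanish in the limit.

These events generate the $\sigma$-field of the history before $\tau$. Approximating a density in $L^1$ by simple functions therefore extends the convergence to every $\PP'\ll\PP$. Finally, the rescaled objects depend only on the ancestor's progeny, with time measured from $T_1$. Its law under $\PP^T$ is absolutely continuous with respect to its law under $\PP$. This proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Choose $\eps$ with $H(\eps)=1/m$. The two copies have the same $S_\eps$. In any subsequential limit of $(S_\eps,\theta_\eps,\theta'_\eps)$, the last two coordinates are the same function of the first. The ratio in the statement is $\theta_\eps(1)/\theta'_\eps(1)$, and $\theta(1)\ne0$.
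\end{proof}

\section{Proof of Theorem \ref{thm:spine}: The structure of the limiting tree}\label{sec:spine}

By Theorem \ref{thm:main} we may compute the limit in any convenient model, under any $\PP'\ll\PP$.

\subsection{A solvable model}
Take $f(s)=1-(1-s)^\alpha$ and $G(t)=t^\beta$ on $[0,1]$, so that $h(x)=x^\alpha$. Then
\begin{equation}\label{eq:exact}
E(t)=\kappa t^\gamma\quad\text{on }[0,1],\qquad\kappa=c^{-1/(1-\alpha)}.
\end{equation}
Indeed, $\kappa t^\gamma$ is a fixed point of $\mathcal T$ on $[0,1]$, so it is at most $E$. The supremum $\lambda$ of $E(t)/(\kappa t^\gamma)$ over $(0,1]$ is finite, because $E\le GE^\alpha$. It satisfies $\lambda\le\lambda^\alpha$, and so equals $1$.

Since $E$ is continuous, exactly one child of the ancestor has a subtree exploding at time $\tau$. Iterating gives a line of individuals, the spine. Let $\tau-\hat\rho_j$ be their death times, so that $\hat\rho_1=\sigma$. Conditioning on a minimum of independent variables gives the following description, given $\hat\rho_j=r<1$.
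\begin{enumerate}
\item[(a)] The family born at $\tau-r$ has size $l$ with probability proportional to
\[
l\,\PP(K=l)(1-E(r))^{l-1}.
\]
\item[(b)] Independently, $\hat\rho_{j+1}$ has law proportional to $G'(r-r')H(\dd r')$. By \eqref{eq:exact}, $\hat\rho_{j+1}/r$ has the law of $B$.
\item[(c)] The members of the family other than the spine child found independent trees, conditioned not to explode within time $r$.
\end{enumerate}
An individual born at $\tau-r$ and conditioned as in (c) dies at $\tau-r'$, for $0<r'<r$, and leaves $l$ children with probability
\begin{equation}\label{eq:side}
G'(r-r')\,\dd r'\ \PP(K=l)\,\frac{(1-E(r'))^l}{1-E(r)}.
\end{equation}
Its children are again conditioned not to explode by $\tau$.

The variable $\sigma$ has a positive density on $(0,1)$. We may therefore define $\PP'\ll\PP$ by reweighting $\sigma$ so that $-\log\hat\rho_1$ has the stationary delay distribution for steps $-\log B$. Under $\PP'$, the set $\{\hat\rho_j/\eps\}$ has exactly the law of $\{\rho_j\}\cap(0,1/\eps)$. Its intensity is $\dd r/(\mu r)$.

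\subsection{Convergence generation by generation}
By (a), the size $l$ of a spine family born at $\tau-r$ satisfies
\[
\EE[s^{l-1}]=\Bigl(\frac{1-s(1-E(r))}{E(r)}\Bigr)^{\alpha-1}.
\]
So $E(r)\,l$ converges in law to Gamma$(1-\alpha,1)$ as $r\downarrow0$. This gives item (2) of the theorem in the limit.

Next, consider a family of size $(u+o(1))/a$ born at $\tau-\eps r$. Its members off the spine reproduce independently according to \eqref{eq:side}. We have $\eps^\beta/(an)=c$, and $n\PP(aK\in\cdot\,)\to\nu$ vaguely. The Poisson limit theorem shows that the rescaled birth times and sizes of their families converge to the Poisson process in item (3).

Thus every finite part of $\mathbb T$ is a limit of the corresponding part of the discrete tree. Take a subsequential limit jointly with the objects of Theorem \ref{thm:main}. Then $\mathbb T$ is embedded in the limiting tree, with birth times, sizes and parents preserved. It remains to show that the limiting tree contains nothing else.

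\subsection{No mass is missing}
Under $\PP'$, consider the individuals who are $j+1$ generations away from the spine. Write the mean density of their births at time $\tau-r$ as $(1-E(r))\phi_j(r)$, for $r<1$.

By (a), a spine family has on average $(1-\alpha)(1-E(r))/E(r)$ members off the spine. Also, $\EE[K(1-E(r'))^{K-1}]=\alpha E(r')^{\alpha-1}=\alpha c\,r'^{-\beta}$. Together with \eqref{eq:side}, these give
\[
\phi_0(r)=\frac{1-\alpha}{\kappa\mu}\,r^{-\gamma-1},\qquad
\phi_{j+1}(r')=\alpha r'^{-\beta}\int_{r'}^1\phi_j(r)\,k(r-r')\,\dd r.
\]
By \eqref{eq:const} and the Beta integral,
\[
r'^{-\beta}\int_{r'}^\infty r^{-\gamma-1}k(r-r')\,\dd r=r'^{-\gamma-1}.
\]
Hence $\phi_j\le\alpha^j\phi_0$. Only one spine individual is alive at any time, so
\[
\EE'[Z_\eps(-s)]\le a+\kappa\eps^\gamma\int_{\eps s}^\infty\frac{\dd r}{\kappa\mu\,r^{\gamma+1}}=a+\frac{s^{-\gamma}}{\gamma\mu}.
\]
By Fatou's lemma, $\EE[Z(-s)]\le s^{-\gamma}/(\gamma\mu)$.

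In $\mathbb T$, the mean density of mass born on the spine at time $-r$ is $(1-\alpha)r^{-\gamma-1}/\mu$. Since $\int u'e^{-u'r'^\gamma}\nu(\dd u')=\alpha r'^{-\beta}$, later generations obey the same recursion with the upper limit $1$ replaced by $\infty$. Each generation therefore multiplies the density by exactly $\alpha$. So the families of $\mathbb T$ born before $-s$ have mean total size $s^{-\gamma}/(\gamma\mu)$.

Their total size is at most $Z(-s)$, so the two are equal almost surely. The embedding is thus onto, which proves Theorem \ref{thm:spine}.\qed

\begin{proof}[Proof of Corollary \ref{cor:sample}]
The number of dead individuals at time $\tau+\eps s$ is $o_\PP(1/a)$. So, in the limit, families are sampled in proportion to their sizes. The most recent common ancestor of two individuals dies at the birth of the family in which their lines meet.

Every family of $\mathbb T$ is finitely many generations from the spine, so the limiting lines all merge after visiting finitely many families. With probability tending to one as $\eta\downarrow0$, all of these families have size greater than $\eta$. The claim follows from Theorem \ref{thm:main}.
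\end{proof}

\section{Proof of Theorem \ref{thm:converse}: Regular variation is necessary}\label{sec:converse}

Theorems \ref{thm:main} and \ref{thm:spine} show that (i) implies (ii). Now assume (ii). In this section $Z_\eps(s)=a(\eps)N_{\tau+\eps s}$, and $Z$ denotes its limit.

\subsection{Self-similarity}
For $\lambda>0$ we have
\[
Z_{\lambda\eps}(s)=\frac{a(\lambda\eps)}{a(\eps)}\,Z_\eps(\lambda s).
\]
Since $Z$ is positive and finite, $a(\lambda\eps)/a(\eps)$ has a positive finite limit. Hence $a$ is regularly varying with some index $\gamma$, and $\lambda^\gamma Z(\lambda\,\cdot)$ has the law of $Z$. As $Z$ is non-decreasing and not almost surely constant, $\gamma>0$. It follows that $Z(-\infty)=0$ and $Z(0-)=\infty$ almost surely.

We may replace $a$ by an asymptotically equivalent continuous function. By self-similarity, any given positive number is almost surely neither an endpoint nor the size of a jump of $Z$.

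\subsection{The offspring tail}
The values taken by $N-1$ are those of a compound Poisson process with jumps $K-1$. Let $Y(l)$ be the largest of these values not exceeding $l$. Convergence in $J_1$ implies local convergence of closed ranges. So $Y(l)/l$ converges in law, as $l\to\infty$, to the largest point of the closed range of $Z$ in $[0,1]$.

This limit is positive. It is less than $1$ with positive probability, because $Z$ has jumps and is self-similar. Its mean $\alpha$ therefore lies in $(0,1)$.

The Dynkin--Lamperti theorem \cite[Theorem III.6]{Ber} states that, for a subordinator, $\EE[Y(l)]/l\to\alpha$ if and only if the Laplace exponent is regularly varying at zero with index $\alpha$. Hence $\PP(K>x)$ is regularly varying with index $-\alpha$.

\subsection{The lifetime distribution}
Let $J_\eps$ be the size of the first jump of $Z_\eps$ larger than $1$, and let $-\vartheta_\eps$ be its time. By the regular variation just proved, $J_\eps$ converges in law to a variable $J$ with $\PP(J>u)=u^{-\alpha}$ for $u\ge1$. For the same reason, the value of $Z_\eps$ just after this jump is tight.

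That value exceeds $1$, while $Z(-\infty)=0$ and $Z(0-)=\infty$. So $\log\vartheta_\eps$ is tight. Consequently $(J_\eps,\vartheta_\eps)\Rightarrow(J,\vartheta)$, the corresponding pair for $Z$.

Choose $s>0$ with $\PP(\vartheta=s)=0$ and $\PP(\vartheta>s)>0$. The members of the family causing the jump found independent trees, and the future of all the other individuals is independent of $J_\eps$. Thus, for a deterministic $q_\eps\in[0,1]$,
\[
\PP(\vartheta_\eps>s\mid J_\eps)=q_\eps e^{-\chi_\eps J_\eps},\qquad
\chi_\eps=-\frac{\log(1-E(\eps s))}{a(\eps)}.
\]
Any subsequential limit $(q,\chi)\in[0,1]\times[0,\infty]$ satisfies $\PP(\vartheta>s\mid J)=qe^{-\chi J}$. This forces $q>0$ and $\chi<\infty$. It also determines $\chi$, since $J$ is not constant. Hence $\chi_\eps\to\chi$.

If $\chi=0$, then for all $u\ge1$,
\[
\PP(Z(-s)>u)\ge\PP(\vartheta>s,\ J>u)=qu^{-\alpha},
\]
which contradicts integrability. So $E(\eps s)\sim\chi a(\eps)$ with $\chi>0$. Therefore $E$ is regularly varying with index $\gamma$, and $a/E$ has a positive finite limit.

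It follows that $H=h\circ E$ is regularly varying with index $\alpha\gamma$. By \eqref{eq:conv}, the Laplace--Stieltjes transforms satisfy $\hat G=\hat E/\hat H$. Karamata's Tauberian theorem \cite[Theorem 1.7.1$'$]{BGT} says that a distribution function is regularly varying at zero with index $\rho\geq0$ if and only if its transform is regularly varying at infinity with index $-\rho$. Applying it to $E$, to $H$ and then to $G$ shows that $G$ is regularly varying at zero with index $\beta=(1-\alpha)\gamma>0$. This is \eqref{H}.\qed

\end{document}
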